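\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\Frac}{\operatorname{Frac}}
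\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}{#1}&{#2}\\{#3}&{#4}\end{pmatrix}}

\begin{document}
\title{Counting simple factors of modular Jacobians over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of simple isogeny factors of $J_0(N)$ over $\F_\ell$, where
$N=Mp^n$ with $M$ and the prime $p\ge5$ fixed. For all primes $\ell$ outside a set
of density zero, the factors of dimension at most $D$ have total dimension
$O(DN^{1/2}\log^2N)$. Hence there are $O(N^{1/2}\log^3N)$ factors in all, and in
general the exponent $1/2$ cannot be lowered. For every $\ell\nmid N$ there is a
factor of dimension $\gg N^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

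The Jacobian $J_0(N)$ has dimension $N^{1+o(1)}$ and has good reduction at each
prime $\ell\nmid N$. The decomposition of this reduction into simple abelian
varieties over $\F_\ell$ is governed by the factorization of the characteristic
polynomial of one Hecke operator, namely $T_\ell$ acting on $S_2(\Gamma_0(N))$.
One would like to know, for fixed $\ell$ and growing $N$, how many simple factors
there can be and how large they must be.

Serre \cite{Se} showed that the eigenvalues of $T_\ell$ become equidistributed for
a measure without atoms. It follows that those of bounded degree over $\Q$ have
density zero, so the dimensions of the simple factors are unbounded. Royer
\cite{Ro} and Murty and Sinha \cite{MS} made the argument quantitative. By
\cite{MS}, a given number accounts for a proportion $O(1/\log N)$ of the
eigenvalues. There are $e^{O(D^2)}$ possible eigenvalues of degree at most $D$, so
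the factors of dimension at most $D$ fill a proportion
\begin{equation}\label{old}
O\bigl(e^{O(D^2)}/\log N\bigr)
\end{equation}
of $J_0(N)$. This produces a simple factor of dimension $\gg\sqrt{\log\log N}$.
The trace formula gives asymptotics for only $O(\log N)$ moments of $T_\ell$, and
this is what limits the method.

In Theorem \ref{main} below we replace \eqref{old} by $O(DN^{-1/2}\log^2N)$ when
$N$ grows through the powers of a prime $p\ge 5$, for almost all $\ell$. This
determines the optimal exponent in the bound for the number of simple factors. The
proof starts from the fact that the newforms for which $a_\ell$ has degree at most
$D$ form a Galois-stable set. The discriminant of their Hecke ring is therefore a
rational integer, and its size is easy to bound. On the other hand, a number of
degree at most $D$ with positive $p$-adic valuation has valuation at least $1/D$.
Combined with a theorem of Hu \cite{Hu} on mod $p$ representations of
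$\GL_2(\Q_p)$, this forces a large power of $p$ to divide the discriminant, unless
the set is small.

\subsection{Main result}

Fix a prime $p\ge5$ and an integer $M\ge1$ prime to $p$. For $N=Mp^n$ with
$n\ge1$ and a prime $\ell\nmid Mp$, write
\begin{equation}\label{dec}
J_0(N)_{\F_\ell}\sim A_1\times\cdots\times A_\nu,\qquad \nu=\nu_\ell(N),
\end{equation}
where the $A_i$ are simple over $\F_\ell$ and need not be distinct. Throughout the
paper, implied constants may depend on $p$, $M$ and $\ell$, but on nothing else.

\begin{theorem}\label{main}
There is a set of primes of density one, depending only on $p$ and $M$, such that
for each $\ell$ in this set the following holds for all $N=Mp^n$ and all $D\ge1$.
The number of eigenvalues of $T_\ell$ on $S_2(\Gamma_0(N))$ that have degree at
most $D$ over $\Q$, counted with multiplicity, is $O(DN^{1/2}\log^2N)$.
Consequently
\begin{equation}\label{small}
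\sum_{\dim A_i\le D}\dim A_i\ll DN^{1/2}\log^2N
\end{equation}
and
\begin{equation}\label{count}
\nu_\ell(N)\ll N^{1/2}\log^3N.
\end{equation}
\end{theorem}

In particular, for any $\e>0$, the simple factors of dimension greater than
$N^{1/2-\e}$ make up all but a vanishing proportion of $J_0(N)_{\F_\ell}$. If we
only ask for one large factor, then no primes need be excluded.

\begin{theorem}\label{every}
For every prime $\ell\nmid Mp$ and all sufficiently large $n$, some factor in
\eqref{dec} has dimension $\gg N^{1/2}$.
\end{theorem}

\begin{remark}\label{rem}
(a) The exponent $1/2$ in \eqref{small} and \eqref{count} is best possible. If
$p\equiv3\pmod4$, then $\nu_\ell(N)=N^{1/2+o(1)}$ for a set of primes $\ell$ of
density $1/2$. See Example \ref{cm}.

(b) The primes allowed in Theorem \ref{main} are the \emph{good} primes defined in
\S\ref{good}. Roughly speaking, $\ell$ is good if $T_\ell$ is nonconstant on each
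component of the mod $p$ Hecke algebra of level $Mp^\infty$. We do not know whether
every prime $\ell\nmid Mp$ is good.

(c) The proof uses the bound on the degree of an eigenvalue $a$ only to bound the
ramification indices of the primes of $\Q(a)$ above $p$. So it shows that for most
eigenvalues $a$, one of these indices exceeds $N^{1/2-\e}$.

(d) Both theorems remain true over any fixed finite extension of $\F_\ell$, with
constants depending on the extension, since $[\Q(\pi):\Q(\pi^k)]\le k$ for a
Frobenius eigenvalue $\pi$. We obtain nothing new about the decomposition over
$\overline{\F}_\ell$, or about squarefree levels.
\end{remark}

In \S\ref{cohom} we collect the facts that we need about mod $p$ completed
cohomology. The counting principle for Galois-stable sets is proved in
\S\ref{galois}. In \S\ref{good} we show that almost all primes are good. This uses
the discriminant bound a second time, to rule out dihedral components of the Hecke
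algebra. The two theorems are proved in \S\ref{proofs}. The proof of Theorem
\ref{every} rests on the trace formula and is independent of
\S\S\ref{cohom}--\ref{good}.

\subsection{Relation to the decomposition over $\Q$}

Brumer \cite{Br} proved that if $p^j$ exactly divides the level of a weight two
newform with trivial character and $j\ge3$, then its field of coefficients contains
the real subfield of $\Q(\mu_{p^r})$, where $r=\lfloor(j-1)/2\rfloor$. It follows
that $J_0(Mp^n)$ has $O(N^{1/2})$ simple factors over $\Q$. Thus \eqref{count} says
that, up to logarithms, the same bound holds after reduction modulo $\ell$. This is
not a formal consequence of Brumer's theorem. The cyclotomic subfield need not meet
$\Q(a_\ell)$ outside $\Q$, and a large $\Q$-simple factor can break up completely
modulo $\ell$.

\begin{example}\label{cm}
Suppose $p\equiv3\pmod4$, and let $F=\Q(\sqrt{-p})$. There is a Hecke character
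$\psi$ of $F$ of conductor $(\sqrt{-p})$ whose theta series is a newform in
$S_2(\Gamma_0(p^2))$. If $j\ge1$ and $\xi$ is a ring class character of conductor
dividing $p^j$, then $\psi\xi$ gives a newform with trivial character and level
dividing $p^{2j+1}$. There are at least $p^j$ such $\xi$, and at most two of them
give the same newform. If $\ell$ is inert in $F$, all of these newforms have
$a_\ell=0$. By Tate's isogeny theorem, an elliptic curve over $\F_\ell$ of trace
zero then occurs $\gg N^{1/2}$ times in \eqref{dec} for $n\ge3$.
\end{example}

\subsection{Other related work}

Kumar, Mondal, Ross and Xue \cite{KMRX} recently gave explicit versions of the
estimates of \cite{MS} on Atkin--Lehner eigenspaces, again with a logarithmic
saving. Elkies, Howe and Ritzenthaler \cite{EHR} showed that the Jacobian of any
curve of large genus $g$ over a fixed finite field has a simple factor of dimension
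$\gg\sqrt{\log\log g}$. Over $\Q$, larger factors of $J_0(N)$ have been found by
means of congruences; see \cite{LS,BPR}.

The use of completed cohomology to bound dimensions of spaces of automorphic forms
is due to Calegari and Emerton \cite{CE2}. The subgroups $U_m$ below were used for
this purpose by Marshall \cite{Ma}, whose estimate was sharpened by Hu. The index
of the Hecke ring in its normalization was studied in the weight aspect by
Jochnowitz \cite{Jo} and by Calegari and Emerton \cite{CE1}. Our comparison between
the size of a determinant and its divisibility by $p$ follows the pattern of
Heath-Brown's $p$-adic form \cite{HB} of the determinant method of Bombieri and
Pila \cite{BP}.

\section{Completed cohomology modulo $p$}\label{cohom}

This section fixes notation and recalls known results. Choose an embedding
$\Qb\subset\Qb_p$, and let $v$ be the valuation on $\Qb_p$ with $v(p)=1$. Let
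$\cF(N)$ be the set of normalized newforms of weight two, trivial character and
level dividing $N$. For $N=Mp^n$ we have $\#\cF(N)\ll N$.

Let $K^p\subset\GL_2(\A_f^p)$ be the level subgroup of type $\Gamma_0(M)$. For a
compact open subgroup $U\subset\GL_2(\Q_p)$, put
\[
Y_U=\GL_2(\Q)\backslash\bigl((\C-\R)\times\GL_2(\A_f)\bigr)/UK^p.
\]
For $j\ge1$ let $K_j=1+p^jM_2(\Z_p)$, and let $Z_1$ be the center of $K_1$. Let
$\T$ be the inverse limit over $j$ of the $\Z_p$-algebras generated by the operators
$T_q$ and $S_q$, for primes $q\nmid Mp$, on $H^1(Y_{K_j},\Z_p)$. Let $G$ be the
Galois group of the maximal extension of $\Q$ unramified outside $Mp\infty$. We use
two standard facts (see, e.g., \cite[\S6.1]{Pa}).
\begin{itemize}
\item $\T$ is a finite product of complete Noetherian local rings with finite
residue fields.
\item There is a continuous two-dimensional pseudocharacter $\tau:G\to\T$ whose
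trace and determinant at $\Frob_q$ are $T_q$ and $qS_q$.
\end{itemize}
We write $\m$ for the Jacobson radical of $\T$. Each $f\in\cF(Mp^n)$ gives a
continuous homomorphism $\T\to\Zb_p$, denoted $a\mapsto a(f)$, and $v(a(f))>0$ for
$a\in\m$.

The space
\[
H=\Bigl(\varinjlim_j H^1(Y_{K_j},\F_p)\Bigr)^{\Z_p^\times}
\]
of vectors fixed by the scalars $\Z_p^\times$ is a smooth admissible representation
of $\GL_2(\Q_p)$ with a commuting action of $\T$ (see \cite{Em}). The center and the
operators $S_q$ act trivially on it. The group $K_1/Z_1$ is uniform of dimension
$3$, so $\Lambda=\F_p[[K_1/Z_1]]$ is a Noetherian local domain. Its graded ring with
respect to the maximal ideal $\n$ is a polynomial ring in three variables
\cite[Ch.~7]{DDMS}. The Pontryagin dual $P=H^\vee$ is a finitely generated
$\Lambda$-module. For an ideal $I\subset\T$, the dual of the subrepresentation
$H[I]$ killed by $I$ is $P/IP$.

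For $m\ge1$ set
\[
U_m=\mat{1+p\Z_p}{p^m\Z_p}{p^m\Z_p}{1+p\Z_p}.
\]

\begin{theorem}[Hu {\cite[Theorem 1.2]{Hu}}]\label{hu}
Let $p\ge5$, and let $\Pi$ be a smooth admissible $\F_p$-representation of
$\GL_2(\Q_p)$ on which the center acts trivially. If $\Pi^\vee$ is a torsion
$\Lambda$-module, then there is a constant $C_\Pi$ such that
$\dim\Pi^{U_m}\le C_\Pi\, mp^m$ for all $m\ge1$.
\end{theorem}

Hu works over a sufficiently large finite field, and the statement over $\F_p$
follows by extending scalars. To apply it to classical forms, we use the $\T$-module
\[
L_m=H^1(Y_{U_m},\Z_p)^{\Z_p^\times}.
\]

\begin{lemma}\label{level}
Let $N=Mp^{2m}$.
\begin{enumerate}
\item[(a)] $L_m$ is free of rank $O(N)$ over $\Z_p$. The space $L_m\otimes\Qb_p$ is
the direct sum of an Eisenstein part of dimension $O(N^{1/2})$ and, for each
$f\in\cF(N)$, a nonzero $\T$-eigenspace of dimension $O(\log N)$.
\item[(b)] The kernel and cokernel of the natural map $L_m/pL_m\to H^{U_m}$ have
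dimension $O(1)$.
\item[(c)] There is an integer $k\ll N^{1/2}$ with $\m^kL_m\subset pL_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A diagonal conjugate of $U_m$ is the group of matrices in $\GL_2(\Z_p)$ whose
lower left entry is divisible by $p^{2m}$ and whose diagonal entries are $1$ mod
$p$. Decompose under the diagonal torus of $\GL_2(\F_p)$. This identifies
$L_m\otimes\Qb_p$ with the sum, over the Dirichlet characters $\eta$ mod $p$, of the
twist by $\eta^{-1}$ of the weight two cohomology of level $N$ and character
$\eta^2$. Since $p^2\mid N$, these twists preserve the property that the level
divides $N$. So the cuspidal eigensystems that occur are exactly those of $\cF(N)$.
Each has multiplicity at most $2(p-1)$ times the number of divisors of $N$. The
bound for the Eisenstein part holds because $X_0(N)$ has $O(N^{1/2})$ cusps.

(b) The group $U_m$ is neat, so the components of $Y_{U_m}$ have free fundamental
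groups, and $H^1(Y_{U_m},\Z_p)/p=H^1(Y_{U_m},\F_p)$. By the Hochschild--Serre
sequence, the kernel and cokernel of
\[
H^1(Y_{U_m},\F_p)\longrightarrow\Bigl(\varinjlim_jH^1(Y_{K_j},\F_p)\Bigr)^{U_m}
\]
embed in $H^i(U_m,C^\infty(\Z_p^\times,\F_p))$ for $i=1$ and $2$ respectively, where
$U_m$ acts through the determinant. By Shapiro's lemma this is a sum of $p-1$ copies
of $H^i(U_m\cap\SL_2(\Z_p),\F_p)$. The group $U_m\cap\SL_2(\Z_p)$ is uniform of
dimension $3$, so each copy has dimension $3$. Now take invariants under
$\Z_p^\times/Z_1$, which has order prime to $p$.

(c) The $\T$-module $P/\n P$ is finite, so $\m^cP\subset\n P$ for some $c$, and
hence $\m^{cj}P\subset\n^jP$ for all $j$. In the graded ring of
$\F_p[K_1/K_mZ_1]$, the $p^{m-1}$-th powers of the three variables vanish. So
$\n^{3p^m}$ maps to zero in this group ring. As $K_m\subset U_m$, it follows that
$\m^{3cp^m}$ kills $H^{U_m}$. The kernel in (b) is killed by a bounded power of
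$\m$.
\end{proof}

\section{Galois-stable sets of newforms}\label{galois}

In this section $N=Mp^{2m}$ with $m\ge1$. The length of a finite $\Z_p$-module $X$
is $\log_p\#X$.

\subsection{The index of the Hecke ring}

Let $\cY\subset\cF(N)$ be stable under $\Gal(\Qb_p/\Q_p)$, and let $R_\cY$ be the
image of $\T$ in $\prod_{f\in\cY}\Zb_p$. By strong multiplicity one, $R_\cY[1/p]$ is
a product of finite extensions of $\Q_p$ of total degree $\#\cY$. Let $\cO_\cY$ be
the product of their rings of integers.

\begin{lemma}\label{index}
Suppose that $\cY\subset\cZ\subset\cF(N)$, where $\cY$ is stable under
$\Gal(\Qb_p/\Q_p)$ and $\cZ$ is stable under $\Gal(\Qb/\Q)$. Then
\[
\log_p[\cO_\cY:R_\cY]\ll\#\cZ\cdot\log N.
\]
\end{lemma}

\begin{proof}
The group $\cO_\cY/R_\cY$ is a quotient of $\cO_\cZ/R_\cZ$, so we may assume that
$\cY=\cZ$. Put $r=\#\cZ$. The forms
\[
\sum_{(j,Mp)=1}a_j(f)e^{2\pi ijz}\qquad(f\in\cZ)
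\]
lie in $S_2(\Gamma_0(NM^2p^2))$. They are linearly independent, being eigenvectors
with distinct systems of eigenvalues. A nonzero form in this space vanishes to order
$O(N)$ at $\infty$. Hence there are integers $j_1,\dots,j_r\ll N$, prime to $Mp$,
such that
\[
\delta=\det\bigl(a_{j_i}(f)\bigr)_{1\le i\le r,\ f\in\cZ}^{\,2}\ne0.
\]
An element of $\Gal(\Qb/\Q)$ permutes the columns of this matrix, so the algebraic
integer $\delta$ lies in $\Z$. Since $|a_j(f)|\le2j$ and $r\ll N$, we get
\[
p^{v(\delta)}\le|\delta|\le N^{O(r)}.
\]
But $\delta$ is the discriminant of the elements $T_{j_1},\dots,T_{j_r}$ of $R_\cZ$
with respect to the trace form. It is therefore divisible by $[\cO_\cZ:R_\cZ]^2$.
\end{proof}

\subsection{A counting principle}

\begin{proposition}\label{key}
Let $\cZ\subset\cF(N)$ be stable under $\Gal(\Qb/\Q)$, and let $D\ge1$ be an
integer. Suppose that $t\in\T$ satisfies $v(t(f))\ge1/D$ for every $f\in\cZ$. Then
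\[
\#\cZ\ll D\log N\cdot\dim_{\F_p}L_m/(p,t)L_m.
\]
\end{proposition}

\begin{proof}
Write $r=\#\cZ$, $R=R_\cZ$ and $\cO=\cO_\cZ=\prod_i\cO_i$, where the $\cO_i$ are
discrete valuation rings. We may assume $r\ge1$. By Lemma \ref{level}(a), for each
$i$ there is a nonzero $\T$-linear map $L_m\to\cO_i[1/p]$. After scaling, its image
lies in $\cO_i$ and contains a unit. Let $L\subset\cO$ be the image of the product
of these maps.

We first show that $L$ has small index. Let $b$ be the least integer with $p^b>r$.
The elements of $L$ whose $i$-th component lies in $p^b\cO_i$ form a subgroup of
index at least $p^b$. There are at most $r$ such subgroups, so some $\lambda\in L$
lies in none of them. Then $[\cO:\lambda\cO]\le p^{br}$. Since $\lambda R\subset L$,
Lemma \ref{index} gives
\[
\log_p[\cO:L]\le\log_p[\cO:\lambda\cO]+\log_p[\cO:R]\le Cr\log N
\]
for a constant $C\ge1$.

Take $E=\lceil2C\log N\rceil$, and let $X$ be the image of $L$ in $\cO/p^E\cO$. The
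length of $X$ is at least
\[
Er-Cr\log N\ge Er/2.
\]
On the other hand, the hypothesis shows that $t^{DE}$ maps into $p^E\cO$. So $X$ is
a quotient of $L_m/(p^E,t^{DE})L_m$. Filter this module by powers of $p$ and then by
powers of $t$. There are $DE^2$ graded pieces, and each is a quotient of
$L_m/(p,t)L_m$. Therefore
\[
Er/2\le DE^2\dim_{\F_p}L_m/(p,t)L_m.\qedhere
\]
\end{proof}

\section{Good primes}\label{good}

To use Theorem \ref{hu}, we need to know that $P/tP$ is torsion when $t$ is a monic
polynomial in $T_\ell$. Let $\Frac(\Lambda)$ be the skew field of fractions of
$\Lambda$, and put
\[
W=\Frac(\Lambda)\otimes_\Lambda P.
\]
This is a finite-dimensional vector space over $\Frac(\Lambda)$ with a commuting
action of $\T$. Write it as a finite direct sum of indecomposable
$\Frac(\Lambda)\otimes\T$-modules $W_i$. By Fitting's lemma, each element of $\T$
acts on $W_i$ either nilpotently or invertibly. Those that act nilpotently form a
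prime ideal $\q_i$, which contains $p$ and all the $S_q-1$.

We call a prime $\ell\nmid Mp$ \emph{good} if the image of $T_\ell$ in $\T/\q_i$ is
transcendental over $\F_p$ for every $i$. If $\ell$ is good and $Q\in\Z[x]$ is
monic, then $Q(T_\ell)$ lies in no $\q_i$ and so is invertible on $W$. Thus
\begin{equation}\label{tors}
P/Q(T_\ell)P\ \text{ is a torsion $\Lambda$-module.}
\end{equation}

\subsection{The dimension of a component}

\begin{proposition}\label{dim}
Each ring $\T/\q_i$ has Krull dimension at least $2$.
\end{proposition}

\begin{proof}
Write $\q=\q_i=(a_1,\dots,a_s)$, and let $N=Mp^{2m}$ with $m$ large. We first show
that many newforms are $p$-adically close to the zero locus of $\q$.

The ideal $\q$ acts nilpotently on $W_i$, so $P/\q P$ has positive rank over
$\Lambda$. Its rank over $\F_p[[U_m/Z_1]]$ is then at least $[K_1:U_m]=p^{2m-2}$.
The rank is at most the minimal number of generators, which is $\dim H[\q]^{U_m}$.
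By Lemma \ref{level}(b), the common kernel of $a_1,\dots,a_s$ on $L_m/pL_m$ has
dimension
\[
h\ge p^{2m-2}-O(1)\gg N.
\]
Choose $\lambda_1,\dots,\lambda_s$ in the integers of an unramified extension of
$\Q_p$ so that $a=\sum\lambda_ja_j$ satisfies $v(a(x))=\min_jv(a_j(x))$ for each of
the finitely many eigensystems $x$ of $\T$ on $L_m\otimes\Qb_p$. This only requires
the residue of $(\lambda_j)$ to avoid finitely many hyperplanes.

Let $d\ll N$ be the rank of $L_m$. Modulo $p$ the operator $a$ has rank at most
$d-h$, so its $k\times k$ minors are divisible by $p^{k-(d-h)}$ for $k\ge d-h$. By
the theory of Newton polygons, the $k$ smallest valuations of its eigenvalues have
sum at least $k-(d-h)$. Taking $k=d-\lceil h/2\rceil$, we see that at least $h/2$
eigenvalues have valuation at least $\lfloor h/2\rfloor/d$. This last quantity is
bounded below by some $c>0$ independent of $m$. By Lemma \ref{level}(a), the set
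\[
\cY=\{f\in\cF(N): v(a_j(f))\ge c\text{ for }j=1,\dots,s\}
\]
therefore has $\gg N/\log N$ elements. It is stable under $\Gal(\Qb_p/\Q_p)$.

Put $E=\lceil\log^3N\rceil$, and let $X$ be the image of $\T$ in
$\cO_\cY/p^E\cO_\cY$. By Lemma \ref{index} with $\cZ=\cF(N)$, the length of $X$ is
at least
\begin{equation}\label{lower}
E\cdot\#\cY-O(N\log N)\gg N\log^2N.
\end{equation}
By the definition of $\cY$ and Lemma \ref{level}(c), $X$ is a quotient of
$\T/(\q^{k_1}+\m^{k_2})$ for some $k_1\ll E$ and $k_2\ll EN^{1/2}$.

Suppose now that $\dim\T/\q\le1$. Then $\T/(\q+\m^{k_2})$ has length $O(k_2)$. The
ideal $\q^j$ is generated by at most $(j+1)^s$ elements. Filtering by powers of
$\q$, we find that $X$ has length
\[
\ll k_1^{s+1}k_2\ll N^{1/2}(\log N)^{3s+6}.
\]
For large $m$ this contradicts \eqref{lower}.
\end{proof}

\subsection{Density of the good primes}

\begin{proposition}\label{density}
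The good primes have natural density one.
\end{proposition}

\begin{proof}
Fix $i$ and put $B=\T/\q_i$. This is a complete Noetherian local domain of
characteristic $p$, topologically generated by the values of $\tau$. Its elements
that are algebraic over $\F_p$ form a field $\F$, which is finite because it embeds
in the residue field. We must show that the primes $\ell$ with
$\tau(\Frob_\ell)\in\F$ have density zero, where $\tau$ is now viewed as a function
to $B$.

Let $\Omega$ be an algebraic closure of $\Frac(B)$. There is a semisimple
representation $\rho:G\to\GL_2(\Omega)$ with trace $\tau$ whose determinant is the
mod $p$ cyclotomic character \cite[Theorem 2.12]{Ch}. If $\rho$ is irreducible, then
the preimage of any Zariski closed set is closed in $G$. To see this, choose
$g_1,\dots,g_4\in G$ whose images form a basis of $M_2(\Omega)$. The entries of
$\rho(g)$ are fixed linear combinations of the four continuous $B$-valued functions
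$\tau(gg_j)$. A polynomial equation in these with coefficients in $\Omega$ is
equivalent to finitely many with coefficients in $B$.

Let $\cG$ be the Zariski closure of $\rho(G)$. Its identity component $\cG^\circ$ is
reductive and lies in $\SL_2$, so it is trivial, a maximal torus, or $\SL_2$. If it
is trivial, then $\tau$ takes values in $\F$ and $B=\F$, contrary to Proposition
\ref{dim}.

Suppose that $\cG^\circ$ is a maximal torus. The preimage of its centralizer is an
open subgroup $G_F\subset G$, corresponding to a field $F$ with $[F:\Q]\le2$. We have
$\rho|_{G_F}=\kappa\oplus\kappa'$ for distinct characters $\kappa,\kappa'$. If
$F\ne\Q$, these are conjugate under $\Gal(F/\Q)$, and $\tau$ vanishes outside $G_F$.
Choose $g_0\in G_F$ with $\kappa(g_0)\ne\kappa'(g_0)$. Let $B'$ be the integral
closure of $B$ in $\Frac(B)(\kappa(g_0))$. It is a complete local domain, finite over
$B$; let $\F'\subset B'$ be its coefficient field. The values of $\kappa$ are
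integral over $B$, and the identity
\[
(\kappa(g_0)-\kappa'(g_0))\,\kappa(g)=\tau(gg_0)-\kappa'(g_0)\tau(g)
\]
shows that $\kappa$ is a continuous character with values in $B'$. Let $\kappa_1$ be
its projection to the principal units of $B'$, which form a torsion-free pro-$p$
group. As $\kappa\kappa'$ has finite order, the projection of $\kappa'$ is
$\kappa_1^{-1}$. By class field theory, $\kappa_1$ factors through the cyclotomic
$\Z_p$-extension if $F=\Q$, factors through the anticyclotomic one if $F$ is
imaginary quadratic, and is trivial if $F$ is real quadratic. In each case its image
is topologically generated by one element $1+y$. Hence $B\subset\F'[[y]]\subset B'$.
This gives $\dim B\le1$, again contrary to Proposition \ref{dim}.

So $\cG^\circ=\SL_2$. The subvariety $V=\{g\in\cG:\tr g\in\F\}$ contains no coset of
$\SL_2$. We claim that $\rho^{-1}(V)$ has Haar measure zero. If not, choose an
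irreducible closed subset $V_0\subset V$ of least dimension whose preimage has
positive measure. The preimages of the translates $\rho(g)V_0$ all have the same
measure. By minimality, the preimages of two distinct translates meet in a null set.
So there are only finitely many translates, and $V_0$ is stable under a subgroup of
finite index in $\rho(G)$. It is then stable under $\SL_2$, which is impossible.

Thus $\rho^{-1}(V)$ is a closed, conjugation-invariant null set. Its image in a
suitable finite quotient of $G$ is an arbitrarily small proportion of that quotient,
and the Chebotarev density theorem finishes the proof.
\end{proof}

\section{Simple factors}\label{proofs}

\subsection{General setup}

For an abelian variety $A$ over $\F_\ell$, the characteristic polynomial of
Frobenius has the form $x^{\dim A}h_A(x+\ell/x)$, where $h_A\in\Z[x]$ is monic of
degree $\dim A$. The Eichler--Shimura relation and \eqref{dec} give
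\begin{equation}\label{ES}
\det\bigl(x-T_\ell\mid S_2(\Gamma_0(N))\bigr)=\prod_{i=1}^\nu h_{A_i}(x).
\end{equation}
So each $A_i$ accounts for $\dim A_i$ eigenvalues of $T_\ell$, all of degree at most
$\dim A_i$.

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{density}, it suffices to treat a good prime $\ell$. We may
assume that $D$ is an integer. Since $\T/\m$ is finite, there is a monic
$Q\in\Z[x]$ such that $t=Q(T_\ell)$ lies in $\m$. By \eqref{tors}, Theorem \ref{hu}
applies to $H[t]$. The kernel and cokernel of $t$ on $L_m/pL_m$ have the same
dimension, so Lemma \ref{level}(b) gives
\begin{equation}\label{gens}
\dim_{\F_p}L_m/(p,t)L_m\le\dim H[t]^{U_m}+O(1)\ll mp^m.
\end{equation}

The set
\[
\cZ_m=\{f\in\cF(Mp^{2m}):[\Q(a_\ell(f)):\Q]\le D\}
\]
is stable under $\Gal(\Qb/\Q)$. For $f\in\cZ_m$, the number $t(f)=Q(a_\ell(f))$ has
positive valuation and lies in an extension of $\Q_p$ of degree at most $D$. Hence
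$v(t(f))\ge1/D$. Proposition \ref{key} and \eqref{gens} now give
\[
\#\cZ_m\ll Dm^2p^m.
\]

Let $N=Mp^n$. A newform in $\cF(N)$ whose level is exactly divisible by $p^j$ occurs
$O(n-j+1)$ times in $S_2(\Gamma_0(N))$, and it lies in $\cF(Mp^{2m})$ for
$m=\lfloor j/2\rfloor+1$. The number of eigenvalues of degree at most $D$ is
therefore
\[
\ll\sum_{j=0}^n(n-j+1)\,D(j+1)^2p^{j/2}\ll DN^{1/2}\log^2N.
\]
By \eqref{ES} this implies \eqref{small}. Taking $D=2^k$ in \eqref{small}, we see
that there are $O(N^{1/2}\log^2N)$ factors with $2^{k-1}<\dim A_i\le2^k$. Summing
over the $O(\log N)$ relevant values of $k\ge0$ gives \eqref{count}. \qed

\subsection{Proof of Theorem \ref{every}}

By \eqref{ES}, it is enough to find one eigenvalue of $T_\ell$ on
$S_2(\Gamma_0(N))$ of degree $\gg p^{n/2}$. Let $m=\lfloor n/2\rfloor$ be large, and
let $\chi$ be a Dirichlet character mod $p^m$ of order $p^{m-1}$. Then $\chi^2$ is
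even and primitive. Twisting by $\chi^{-1}$ takes each newform in
$S_2(p^m,\chi^2)$ to a nonzero $T_\ell$-eigenform in $S_2(\Gamma_0(p^{2m}))$. So
\[
\beta=\chi(\ell)^{-1}\tr\bigl(T_\ell\mid S_2(p^m,\chi^2)\bigr)
\]
is a sum of eigenvalues of $T_\ell$ on $S_2(\Gamma_0(N))$.

We apply the Eichler--Selberg trace formula \cite[Theorem 2.2]{SV}. There is no
identity term, since $\ell$ is not a square. Since $\chi^2$ is primitive, the
correction term in weight two vanishes and the hyperbolic term is
$-1-\chi^2(\ell)$. Thus
\begin{equation}\label{beta}
\beta=-\chi(\ell)-\chi(\ell)^{-1}-\sum_xc_x\,\chi(x^2/\ell),\qquad c_x\in\Q,
\end{equation}
where $x$ runs over the residues mod $p^m$ that satisfy
$x^2-sx+\ell\equiv0\pmod{p^m}$ for some integer $s$ with $s^2<4\ell$.

Let $p^e$ be the order of $\chi(\ell)$. Then $e\ge m-O(1)$, and we may assume
$e\ge2$. We claim that for large $m$ no term of \eqref{beta} other than the first
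involves a root of unity in the coset $\chi(\ell)\mu_p$. This is clear for
$\chi(\ell)^{-1}$. If $\chi(x^2/\ell)$ lies in this coset, then
$\chi(x/\ell)\in\mu_p$, so $x^{p-1}\equiv\ell^{p-1}\pmod{p^{m-1}}$. Hence $p^{m-1}$
divides the resultant of $X^2-sX+\ell$ and $X^{p-1}-\ell^{p-1}$. This resultant is
bounded independently of $m$. It is nonzero, because the roots of the two
polynomials have absolute values $\sqrt\ell$ and $\ell$ respectively. The claim
follows.

A rational linear combination of distinct $p$-power roots of unity vanishes only if
its coefficients are constant on the cosets of $\mu_p$. The coset $\chi(\ell)\mu_p$
is disjoint from $\mu_{p^{e-1}}$, so the claim shows that
\[
\beta\notin\Q(\mu_{p^{e-1}}).
\]
The stabilizer of $\beta$ in $\Gal(\Q(\mu_{p^\infty})/\Q(\mu_p))=1+p\Z_p$ is
therefore contained in $1+p^e\Z_p$. Choose $\sigma\in\Gal(\Qb/\Q)$ acting on
$\mu_{p^\infty}$ by $\zeta\mapsto\zeta^{1+p}$. Then $\sigma^j$ can fix $\beta$ only
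if $p^{e-1}\mid j$. Apply this with $j$ equal to the least common multiple of the
lengths of the $\sigma$-orbits of the eigenvalues of $T_\ell$. One of these lengths
must be divisible by $p^{e-1}$, and the corresponding eigenvalue has degree at least
$p^{e-1}\gg p^{n/2}$. \qed

\begin{thebibliography}{KMRX}

\bibitem[BPR]{BPR} S. Bettin, C. Perret-Gentil and M. Radziwi{\l}{\l},
\emph{A note on the dimension of the largest simple Hecke submodule},
arXiv:1810.02006.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on
arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem[Br]{Br} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque \textbf{228}
(1995), 41--68.

\bibitem[CE1]{CE1} F. Calegari and M. Emerton, \emph{The Hecke algebra $T_k$ has
large index}, Math. Res. Lett. \textbf{11} (2004).

\bibitem[CE2]{CE2} F. Calegari and M. Emerton, \emph{Bounds for multiplicities of
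unitary representations of cohomological type in spaces of cusp forms}, Ann. of
Math. \textbf{170} (2009).

\bibitem[Ch]{Ch} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters
of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic
forms and Galois representations, vol.~1, Cambridge Univ. Press, 2014.

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic
pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[EHR]{EHR} N. Elkies, E. Howe and C. Ritzenthaler, \emph{Genus bounds for
curves with fixed Frobenius eigenvalues}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem[Em]{Em} M. Emerton, \emph{On the interpolation of systems of eigenvalues
attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006).

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves
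and surfaces}, Ann. of Math. \textbf{155} (2002).

\bibitem[Hu]{Hu} Y. Hu, \emph{Multiplicities of cohomological automorphic forms on
$\GL_2$ and mod $p$ representations of $\GL_2(\Q_p)$}, J. Eur. Math. Soc.
\textbf{23} (2021); arXiv:1801.10074.

\bibitem[Jo]{Jo} N. Jochnowitz, \emph{The index of the Hecke ring, $T_k$, in the
ring of integers of $T_k\otimes\Q$}, Duke Math. J. \textbf{46} (1979).

\bibitem[KMRX]{KMRX} A. J. Kumar, S. Mondal, E. Ross and H. Xue, \emph{Effective
Hecke eigenvalue equidistribution over the Atkin--Lehner subspaces},
arXiv:2609.17806.

\bibitem[LS]{LS} M. Lipnowski and G. Schaeffer, \emph{Detecting large simple
rational Hecke modules for $\Gamma_0(N)$ via congruences}, arXiv:1610.09690.

\bibitem[Ma]{Ma} S. Marshall, \emph{Bounds for the multiplicities of cohomological
automorphic forms on $\GL_2$}, Ann. of Math. \textbf{175} (2012).

\bibitem[MS]{MS} M. R. Murty and K. Sinha, \emph{Effective equidistribution of
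eigenvalues of Hecke operators}, J. Number Theory \textbf{129} (2009).

\bibitem[Pa]{Pa} L. Pan, \emph{On locally analytic vectors of the completed
cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Ro]{Ro} E. Royer, \emph{Facteurs $\Q$-simples de $J_0(N)$ de grande
dimension et de grand rang}, Bull. Soc. Math. France \textbf{128} (2000).

\bibitem[SV]{SV} R. Schoof and M. van der Vlugt, \emph{Hecke operators and the
weight distributions of certain codes}, J. Combin. Theory Ser. A \textbf{57} (1991).

\bibitem[Se]{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres
de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997).

\end{thebibliography}

\end{document}
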